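\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Holomorphic discs with dense images in singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Forstneri\v c and Winkelmann proved that every holomorphic disc in a
connected complex manifold is a limit of discs with dense image, and that
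this fails for a non-normal surface. We extend their theorem to all complex
spaces with Kawamata log terminal singularities and to all threefolds with
rational singularities. We show that it fails for a normal log canonical
threefold and for a projective fourfold with rational log canonical
singularities, and we determine exactly the surfaces for which it holds.
The main step is that every holomorphic map from an open Riemann surface to
a log terminal space lifts to every resolution, even if its image lies in
the singular locus.
\end{abstract}

\maketitle

\section{Introduction}

Complex spaces are reduced, Hausdorff and second countable, and Riemann
surfaces are connected. Let $\Delta$ be the unit disc, and give
$\Hol(\Delta,X)$ the compact-open topology. We say that an irreducible
complex space $X$ has \emph{property} (FW) if the maps with dense image
form a dense subset of $\Hol(\Delta,X)$.

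\subsection*{Known results}
Winkelmann \cite{Wi} showed that every irreducible complex space contains
a dense disc, and asked whether (FW) always holds. Forstneri\v c and
Winkelmann \cite{FW} proved it for connected manifolds and gave a
counterexample, which is a non-normal surface. Kusakabe \cite{Ku} extended
the positive result to maps from bounded convex domains, and showed that a
generic such map is even universal. Alarc\'on and Forstneri\v c
\cite[\S10]{AF} obtained versions for bordered Riemann surfaces.

These approximation theorems all concern smooth targets. Resolution of
singularities extends the theorem of \cite{FW} at once to discs that are
not contained in $\Sing X$. The remaining problem is whether a disc lying
in $\Sing X$ can be moved out of it. I know of no earlier general result
on this problem, and of no earlier normal counterexample.

\subsection*{New results}
A normal complex space $X$ is \emph{of klt type at $x$} if some
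neighbourhood $U$ of $x$ carries an effective $\Q$-divisor $B$ such that
$(U,B)$ is Kawamata log terminal. This includes smooth points and quotient,
toric, terminal and canonical singularities. Call a connected normal
complex space $X$ \emph{admissible} if
\begin{itemize}
\item $X$ is of klt type at every point outside a closed discrete set, or
\item $\dim X=3$ and $X$ has rational singularities outside a closed
discrete set.
\end{itemize}
No compactness, algebraicity or K\"ahler condition is imposed.

\begin{main}\label{A}
Every admissible space $X$ has property \textup{(FW)}. More precisely:
\begin{enumerate}
\item For every countable set $S\subset X$, the maps $F$ with
$S\subset F(\Delta)$ are dense in $\Hol(\Delta,X)$.
\item For every automorphism $\tau$ of $\Delta$ without fixed points, the
maps $F$ for which $\{F\circ\tau^j:j\ge1\}$ is dense in $\Hol(\Delta,X)$
form a dense $G_\delta$ set.
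\end{enumerate}
\end{main}

For smooth $X$, part (1) is due to \cite{FW} and part (2) to \cite{Ku}.
We reduce to these cases by a lifting theorem. A \emph{resolution} of $X$
is any proper bimeromorphic holomorphic map from a connected complex
manifold onto $X$.

\begin{main}\label{B}
Let $X$ be a connected normal complex space, $R$ an open Riemann surface,
and $f\colon R\to X$ a holomorphic map. Suppose that $X$ is of klt type at
some point of $f(R)$, or that $\dim X=3$ and $X$ has rational singularities
near some point of $f(R)$. Then for every resolution $\pi\colon Y\to X$
there is a holomorphic map $\tilde f\colon R\to Y$ with
$\pi\circ\tilde f=f$.
\end{main}

For algebraic curves in algebraic klt varieties, lifting is a theorem of
Hacon and McKernan \cite[\S1]{HM}. In Theorem \ref{B} both $X$ and $f$ may
be transcendental.

The next theorem shows that ``klt'' cannot be replaced by ``log
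canonical'', that rational singularities do not suffice in dimension four,
and that the source must have dimension one.

\begin{main}\label{C}
\begin{enumerate}
\item The threefold $X_1=\{x^3+ty^3+t^2z^3=0\}\subset\C^4$ is normal and
log canonical, and does not have property \textup{(FW)}.
\item There is a normal projective fourfold $X_2$, whose singularities are
both rational and log canonical, that does not have property \textup{(FW)}.
\item The fourfold $X_3=\{z^2+ax^2+by^2=0\}\subset\C^5$ has canonical
singularities, so it has property \textup{(FW)}. However, for every domain
$\Omega\subset\C^n$ with $n\ge2$, the maps with dense image are not dense
in $\Hol(\Omega,X_3)$.
\end{enumerate}
\end{main}

Finally, we answer Winkelmann's question completely in dimension two.
Every connected normal surface is admissible.

\begin{main}\label{D}
Let $X$ be an irreducible complex space whose normalization
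$\nu\colon X^\nu\to X$ is admissible. Then $X$ has property \textup{(FW)}
if and only if every holomorphic disc in $X$ lifts to $X^\nu$.

For an arbitrary irreducible surface $X$, this holds if and only if for
every irreducible curve $C\subset\Sing X$ there is an irreducible curve
$C'\subset\nu^{-1}(C)$ such that the map of normalizations
$\widetilde C'\to\widetilde C$ is unramified.
\end{main}

\subsection*{Method}
We follow the plan of \cite{HM}: find a divisor over the curve with
rationally connected general fibre, and then find a section of it.

Section 2 proves the section theorem that we need, an analytic version of
the theorem of Graber, Harris and Starr \cite{GHS}. Du, Guo and Xie
\cite{DGX} proved it for fibrations without singular fibres. Wu \cite{Wu}
proved approximation with singular fibres for algebraic fibrations over
projective curves. Our fibrations may be non-algebraic and have singular
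fibres, so neither statement applies. We give a direct proof by a different
method, which joins two sections along a circle.

Section 3 constructs the divisor. It adapts the usual construction of plt
blow-ups (see \cite[Lemma 1]{Xu}), and uses an idea of de Fernex and Hacon
\cite{dFH} to do without a global boundary divisor.

\section{Sections of rationally connected fibrations}

Let $R$ be an open Riemann surface. An \emph{RC fibration} is a holomorphic
surjection $p\colon Z\to R$ from a connected complex manifold, projective
locally over $R$, such that the fibre $Z_t$ over some regular value $t$ is
rationally connected (in particular, connected). The critical values form a
closed discrete set. By deformation invariance \cite[IV.3.11]{K2}, the
fibres over all regular values are rationally connected. Put $n=\dim Z-1$.
If $n=0$ then $p$ is an isomorphism, so we assume $n\ge1$. Sections are
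holomorphic unless stated otherwise.

\begin{theorem}\label{sections}
Let $p\colon Z\to R$ be an RC fibration and $K\subset R$ a compact set.
Every section of $p$ defined near $K$ is a uniform limit on $K$ of sections
defined on all of $R$.
\end{theorem}

A map $u\colon\PP^1\to Z_t$ to a smooth fibre is \emph{very free} if
$u^*T_{Z_t}$ is ample. We use two algebraic results about a smooth
projective geometrically rationally connected variety $\cZ$ over a field
$k$ of characteristic zero.
\begin{itemize}
\item[(I)] If $k=\C((z))$, then $\cZ(k)\neq\emptyset$. This is a
consequence of \cite{GHS}; see \cite[Th\'eor\`eme 7.5]{CT}.
\item[(II)] If $s_0,s_1\in\cZ(k)$, there are a smooth geometrically
irreducible $k$-variety $H$ and a morphism $H\times\PP^1\to\cZ$ which is a
family of very free curves sending $0$ to $s_1$ and $\infty$ to $s_0$.
\end{itemize}
Statement (II) follows from Koll\'ar--Szab\'o \cite[Theorem 16]{KS}. In
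dimension at least three, that theorem gives a smooth geometrically
irreducible $k$-variety parametrizing very free smooth rational curves
through any given smooth finite subscheme. Apply it to $\cZ\times\PP^3$ and
two distinct $k$-points above $s_0$ and $s_1$. Over a dense open subset of
the parameter space, the universal curve with its two disjoint sections is
trivial. Projecting to $\cZ$ preserves very freeness, since a direct
summand of an ample bundle is ample.

We also use \emph{tubular coordinates}. Let $s$ be a section of a
holomorphic map $M\to V$, where $M$ is a manifold and $V\subset R$ is open.
Then there is a biholomorphism over $V$ from a neighbourhood of
$V\times\{0\}$ in $V\times\C^d$ onto a neighbourhood of $s(V)$, taking
$(t,0)$ to $s(t)$. Indeed, by Siu's theorem $s(V)$ has a Stein
neighbourhood, and we may assume that the map is a submersion there. The
vertical tangent bundle is trivial along $s(V)$. Extend a frame to vertical
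holomorphic vector fields and compose their flows; see \cite[\S3.3]{Fo}.

Call a coordinate disc $D=\{|z|<3\}\Subset R$ \emph{good} if $p$ has a
section over $D$, and $p^{-1}(D)$ is a complex subspace of $D\times\PP^l$
defined by finitely many homogeneous polynomials with coefficients in
$\cO(D)$.

\begin{lemma}\label{good}
Every point of $R$ is the centre of arbitrarily small good discs.
\end{lemma}

\begin{proof}
By local projectivity, such polynomials exist over a small disc $D$ centred
at the point. Their coefficients generate a finitely generated
$\C$-algebra $\cA_0\subset\cO(D)$, which is a domain. They define a scheme
$\cZ\subset\PP^l_{\cA_0}$. Each $t\in D$ gives a closed point of
$\Spec\cA_0$ with fibre $Z_t$. The points given by regular values are
Zariski dense, so one of them lies in a dense open set over which $\cZ$ is
flat. Having a smooth rationally connected fibre is an open condition
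there. Hence
\begin{equation}\label{generic}
\cZ_k\text{ is smooth and geometrically rationally connected for every
field }k\supset\cA_0.
\end{equation}
By (I), the equations have a solution in $\C[[z]]^{l+1}$ that does not
vanish at $z=0$. By Artin approximation \cite{Ar} they have a convergent
solution with the same value at $0$. Now shrink $D$ and rescale $z$.
\end{proof}

\begin{lemma}\label{bridge}
Let $s_1$ be a section over a good disc $D$, and let $s_0$ be a section
over an open set $U\subset R$. There are $\rho\in(1,2)$, an open
neighbourhood $V\subset U\cap D$ of $T=U\cap\{|z|=\rho\}$ consisting of
regular values of $p$, and a holomorphic map $\phi\colon V\times\PP^1\to Z$
such that each $\phi(t,\cdot)$ is a very free curve in $Z_t$ with
\[
\phi(t,0)=s_1(t),\qquad \phi(t,\infty)=s_0(t).
\]
\end{lemma}

\begin{proof}
Let $U'$ be a component of $U\cap D$, and let $k\supset\cA_0$ be its field
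of meromorphic functions. The two sections give $k$-points of $\cZ_k$, and
(II) applies by \eqref{generic}. Spread out the resulting family over a
finitely generated $\C$-algebra $\cA$ with $\cA_0\subset\cA\subset k$.
After inverting an element of $\cA$, the parameter space is smooth over
$\Spec\cA$ with nonempty geometrically irreducible fibres, $\cZ_\cA$ is
smooth over $\Spec\cA$, and all curves in the family are very free.

Let $\Pi\subset U'$ be the discrete set of poles of a finite set of
generators of $\cA$. Pull back along the evaluation map
$U'\setminus\Pi\to(\Spec\cA)(\C)$. We obtain a surjective holomorphic
submersion $q\colon H'\to U'\setminus\Pi$ with connected fibres. Its fibre
over $t$ parametrizes very free curves in $Z_t$ from $s_1(t)$ to $s_0(t)$.
There are countably many components $U'$, so we can choose $\rho$ such that
$\{|z|=\rho\}$ misses all the sets $\Pi$. It remains to find a holomorphic
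section of $q$ near the real one-dimensional manifold $T'=T\cap U'$.

There is a smooth section over $T'$. To see this, subdivide $T'$ into a
locally finite family of closed arcs, each with a section on a
neighbourhood. At a subdivision point, join the values of the two sections
by a path in the connected fibre. The submersion is smoothly a product near
this compact path. We can therefore pass from one section to the other over
an arbitrarily short arc.

Approximate this section in the strong $C^1$ topology by a real-analytic
map $\gamma\colon T'\to q^{-1}(T')$ \cite[Chapter 2]{Hi}. Then
$q\circ\gamma$ is a real-analytic diffeomorphism of $T'$, and
$\gamma\circ(q\circ\gamma)^{-1}$ is a real-analytic section. It extends
holomorphically to a neighbourhood of $T'$, and the extension is a section
by the identity theorem.
\end{proof}

For large $N$, the section $t\mapsto\phi(t,(z(t)/\rho)^N)$ is exponentially
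close to $s_1$ a little inside the circle, and to $s_0$ a little outside
it. We now correct these errors.

\begin{lemma}\label{glue}
Let $D$ be a good disc, $L\subset R$ a compact set, and $s_0$ a section
over an open set $U\supset L\setminus\{|z|<1\}$. Then $s_0$ is a uniform
limit on $L\setminus D$ of sections defined near $L$.
\end{lemma}

\begin{proof}
Choose a section $s_1$ over $D$, and take $\rho,V,\phi$ from Lemma
\ref{bridge}. Let $F_1(t,a)$ and $F_0(t,b)$, with $a,b\in\C^n$, be tubular
coordinates along $s_1$ and $s_0$.

\emph{Step 1: moving the endpoints.}
The pairs $(t,u)$, with $t\in V$ and $u\colon\PP^1\to Z_t$ very free, form
a complex manifold $M$. Evaluation at $0$ and $\infty$ is a submersion from
$M$ to $p^{-1}(V)\times_Vp^{-1}(V)$, because
$H^1(\PP^1,u^*T_{Z_t}(-2))=0$. See \cite[II.3.5]{K2}, or
\cite[Theorem 3.2]{DGX} for the analytic setting.

Use tubular coordinates along the section $\phi$ of $M\to V$, on each
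component of $V$, and use $F_1,F_0$ on the target. Evaluation then has the
form $(t,\xi)\mapsto(t,e(t,\xi))$, where $e(t,0)=0$ and
$\partial_\xi e(t,0)$ maps onto $\C^{2n}$. Since $V$ is Stein, this
derivative has a holomorphic right inverse $J(t)$. The map
$(t,v)\mapsto(t,e(t,J(t)v))$ is invertible near $V\times\{0\}$. This gives
a holomorphic map $\Phi(t,a,b,w)\in Z_t$, defined for $(t,a,b)$ near
$V\times\{(0,0)\}$ and for all $w\in\PP^1$, with
\[
\Phi(t,a,b,0)=F_1(t,a),\qquad \Phi(t,a,b,\infty)=F_0(t,b).
\]

\emph{Step 2: the covering.}
Choose $\eta>0$ with $1<\rho-2\eta$ and $\rho+2\eta<2$, and an open set
$\Omega$ with $L\subset\Omega\Subset R$, such that
\[
\overline\Omega\cap\{\rho-2\eta\le|z|\le\rho+2\eta\}\subset V,
\qquad \overline\Omega\setminus\{|z|<1\}\subset U.
\]
Cover $\Omega$ by the three open sets
\begin{gather*}
\Omega_1=\Omega\cap\{|z|<\rho-\eta\},\qquad
\Omega_0=\Omega\setminus\{|z|\le\rho+\eta\},\\
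\Omega_*=\Omega\cap\{\rho-2\eta<|z|<\rho+2\eta\}.
\end{gather*}
The only overlaps are $O_i=\Omega_i\cap\Omega_*$ for $i=0,1$. By
compactness there are $\delta,r>0$ such that $F_i(t,\cdot)$ is defined on
the closed ball of radius $2\delta$ for $t\in\overline\Omega_i$, and such
that for $t\in\overline\Omega_*$ and $|a|,|b|\le2\delta$ the map
$\Phi(t,a,b,\cdot)$ is defined and
\begin{align*}
\Phi(t,a,b,w)&=F_1\bigl(t,a+\epsilon_1(t,a,b,w)\bigr)&&(|w|\le r),\\
\Phi(t,a,b,w)&=F_0\bigl(t,b+\epsilon_0(t,a,b,w)\bigr)&&(|w|\ge1/r).
\end{align*}
Here $\epsilon_1$ and $\epsilon_0$ are bounded and holomorphic, and vanish
at $w=0$ and $w=\infty$ respectively.

Put $w_N(t)=(z(t)/\rho)^N$ and $\theta=\rho/(\rho+\eta)<1$. Then
$|w_N|\le\theta^N$ on $O_1$ and $|w_N|\ge\theta^{-N}$ on $O_0$. For large
$N$, the Schwarz lemma and the Cauchy estimates give
\begin{equation}\label{small}
|\epsilon_i(t,a,b,w_N(t))|+|\partial_{(a,b)}\epsilon_i(t,a,b,w_N(t))|
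\le C\theta^N\qquad(t\in O_i,\ |a|,|b|\le\delta),
\end{equation}
with $C$ independent of $N$.

\emph{Step 3: a Cousin problem.}
Write $H^\infty$ for bounded holomorphic maps to $\C^n$. There are bounded
linear operators
\[
P_i\colon H^\infty(O_i)\to H^\infty(\Omega_i),\qquad
Q_i\colon H^\infty(O_i)\to H^\infty(\Omega_*)
\]
with $P_ic-Q_ic=c$ on $O_i$. To construct them, take a smooth function
$\chi_i$ on $R$ that equals $0$ near $\Omega_i\setminus O_i$ and $1$ near
$\Omega_*\setminus O_i$, with $d\chi_i$ compactly supported in the annulus
defining $O_i$. Extend $c\,\bar\partial\chi_i$ by zero outside $O_i$.
Integration against a Behnke--Stein Cauchy kernel of $R$ solves
$\bar\partial u=c\,\bar\partial\chi_i$ on $\Omega$, linearly in $c$ and
with a sup-norm bound. Set $P_ic=\chi_ic-u$ and $Q_ic=(\chi_i-1)c-u$.

On a fixed small closed ball about $0$ in
$H^\infty(O_1)\times H^\infty(O_0)$, consider the equations
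\[
c_i(t)=\epsilon_i\bigl(t,Q_1c_1(t),Q_0c_0(t),w_N(t)\bigr)
\qquad(t\in O_i,\ i=0,1).
\]
By \eqref{small}, for large $N$ the right side is a contraction of this
ball into itself. So there is a solution, of norm $O(\theta^N)$. Define
\[
s(t)=\begin{cases}
F_1(t,P_1c_1(t)),&t\in\Omega_1,\\
\Phi(t,Q_1c_1(t),Q_0c_0(t),w_N(t)),&t\in\Omega_*,\\
F_0(t,P_0c_0(t)),&t\in\Omega_0.
\end{cases}
\]
The formulas agree on $O_i$ because $P_ic_i=Q_ic_i+c_i$. Thus $s$ is a
section over $\Omega$. As $N\to\infty$ it tends to $s_0$ uniformly on
$\Omega_0\supset L\setminus D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
Let $s$ be a section over an open set $U\supset K$, and let $L\supset K$ be
compact. By Lemma \ref{good} there are good discs $D_1,\dots,D_k$, disjoint
from $K$, whose inner discs $D_j'=\{|z_j|<1\}$ cover $L\setminus U$. Put
\[
L_j=L\setminus(D'_{j+1}\cup\dots\cup D'_k).
\]
Then $K\subset L_0\subset U$, $L_k=L$, and $L_j\setminus D_j'=L_{j-1}$.
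Applying Lemma \ref{glue} $k$ times, we approximate $s$ on $K$ by sections
defined near $L$. Repeat this along a compact exhaustion of $R$, with
errors of arbitrarily small sum in a complete metric on $Z$. The limit is
the required section.
\end{proof}

\section{A rationally connected divisor over a curve}

We use the terminology of \cite{KM}. We use relative Kawamata--Viehweg
vanishing, the negativity lemma and adjunction for plt pairs in their
standard analytic forms; see \cite{KM,Na,F1}. We also need two deeper
results.
\begin{itemize}
\item[(III)] (Fujino \cite[Theorem 1.8(2)]{F1}, with a point as the compact
set.) Let $W\to X$ be a projective morphism to a Stein space, and let
$(W,\Lambda)$ be a klt pair with $K_W+\Lambda$ relatively big. Then
$(W,\Lambda)$ has a log canonical model over a neighbourhood of any given
point of $X$.
\item[(IV)] (Zhang \cite{Zh}, Hacon--McKernan \cite{HM}.) If $(F,B)$ is a
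projective klt pair with $-(K_F+B)$ ample, then $F$ is rationally
connected.
\end{itemize}

\begin{proposition}\label{divisor}
Let $X$ be a connected normal complex space of dimension at least three,
and let $\Gamma\subset X$ be a closed analytic subset that is an open
Riemann surface. Suppose that $X$ is of klt type at a point $x_0\in\Gamma$.
Then there are a resolution $\mu\colon W\to X$ and a smooth connected
hypersurface $E\subset W$ such that $\mu(E)=\Gamma$ and $E\to\Gamma$ is an
RC fibration.
\end{proposition}

\begin{proof}
\emph{Step 1: a global resolution.}
Let $\omega^{[j]}$ denote the reflexive powers of the canonical sheaf of
$X$. A nonzero local section $\sigma$ of $\omega^{[-m]}$ defines an
effective divisor $B_\sigma=\frac1m\operatorname{div}\sigma$ with
$m(K_X+B_\sigma)\sim0$. By hypothesis there are $m\ge2$, a neighbourhood
$U_0$ of $x_0$, and such a section $\sigma_0$ for which
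$(U_0,B_{\sigma_0})$ is klt.

Let $\mathfrak a\subset\cO_X$ be the image of
$\omega^{[m]}\otimes\omega^{[-m]}$. The set $\Sigma=\Sing X\cup\Gamma$ has
codimension at least two and contains the zeros of $\mathfrak a$. By
resolution and principalization \cite{Wl}, there is a resolution
$\mu\colon W\to X$ with the following properties:
\begin{itemize}
\item over each relatively compact open set, $\mu$ is a finite composition
of blow-ups with centres over $\Sigma$;
\item $\mu^{-1}(\Sigma)$ is a simple normal crossing (snc) divisor, with
smooth components;
\item $\mathfrak a\cO_W$ and $\mathcal I_\Gamma\cO_W=\cO_W(-G)$ are
invertible.
\end{itemize}
If a product of two fractional ideals is invertible, so is each factor.
Hence $\cM=\mu^*\omega^{[-m]}/\text{torsion}$ is a line bundle. Both $\cM$
and $\cO_W(-G)$ are $\mu$-generated.

The canonical trivialization of $\omega_W^{\otimes m}\otimes\cM$ outside
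$\mu^{-1}(\Sigma)$ is a meromorphic section of this bundle on $W$. Write
its divisor as $-mD$. Then $D$ is a globally defined exceptional
$\Q$-divisor, and $-m(K_W+D)$ is the class of $\cM$. For a local section
$\sigma$ as above, let $M_\sigma\ge0$ be the zero divisor of the section
$\mu^*\sigma$ of $\cM$. The discrepancy formula for $(X,B_\sigma)$ reads
\begin{equation}\label{crepant}
K_W+D+\tfrac1mM_\sigma=\mu^*(K_X+B_\sigma).
\end{equation}
Taking $\sigma=\sigma_0$ shows that all coefficients of $D$ over $U_0$ are
less than $1$.

\emph{Step 2: the choice of $E$.}
Let $E_1,\dots,E_k$ be the components of $G$ that map onto $\Gamma$. There
is at least one, and there are finitely many because each meets the compact
fibre over $x_0$. The other components of $G$ map to a closed discrete set.

Choose a connected open set $\Gamma'\Subset\Gamma$ containing $x_0$ such
that each $E_i\cap\mu^{-1}(\Gamma')$ is connected. For this it suffices
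that $\Gamma'$ contain the images of paths in $E_i$ joining the components
of the fibre over $x_0$, since every component of
$E_i\cap\mu^{-1}(\Gamma')$ maps onto $\Gamma'$. Take an open set
$U\Subset X$ with $U\cap\Gamma=\Gamma'$. On $\mu^{-1}(U)$ there is an
effective exceptional $\Q$-divisor $A$ with $-A$ $\mu$-ample. By the choice
of $U$, it has a single coefficient $a_i$ along $E_i$. Let $d_i$ and
$g_i>0$ be the coefficients of $D$ and $G$ along $E_i$.

Shrink $U_0$ so that $U_0\Subset U$, and scale $A$ so that $D+A$ has
coefficients less than $1$ over $U_0$. Then add small positive rational
multiples of the $E_i$ to $A$, so that the positive numbers
$(1-d_i-a_i)/g_i$ become distinct. Both conditions on $A$ persist over a
smaller neighbourhood $U_0$ of $x_0$. Let $c$ be the smallest of these
numbers, attained say for $i=1$. Put
\[
E=E_1,\qquad \Theta=D+A+cG.
\]
The map $E\to\Gamma$ is locally projective. It remains to show that its
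whole fibre over one regular value is rationally connected.

Choose a regular value $x\in\Gamma\cap U_0$ of $E\to\Gamma$ that is not the
image of a component of $G$. From now on we replace $X$ by a small
connected Stein neighbourhood of $x$ whose intersection with $\Gamma$ is
connected. Then $\Theta=E+\Theta'$, where $\Theta'$ is exceptional, has no
component in common with $E$, and has coefficients less than $1$. Moreover
\[
-(K_W+\Theta)\sim_\Q\tfrac1m\cM-cG-A
\]
is $\mu$-ample.

\emph{Step 3: connectedness.}
This is the Koll\'ar--Shokurov argument. The divisor
$N=\lceil-\Theta'\rceil$ is effective and exceptional, and
\[
N-E\sim_\Q K_W+\{\Theta'\}-(K_W+\Theta).
\]
So $R^1\mu_*\cO_W(N-E)=0$ by vanishing, and
$\cO_X=\mu_*\cO_W(N)\to\mu_*\cO_E(N)$ is surjective. This map factors
through the subsheaf $\mu_*\cO_E$. Thus $(\mu_*\cO_E)_x$ is a quotient of a
local ring, and the fibre $E_x$ is connected. The nearby fibres are then
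connected too, so $E$ remains irreducible over our small neighbourhood.

\emph{Step 4: contracting the other divisors.}
Take a general linear combination $\sigma$ of finitely many generators of
$\omega^{[-m]}$, and put $B=B_\sigma$. For a sufficiently divisible
$l\ge2$, the sheaf $\cO_W(-l(cG+A))\subset\cO_W$ is generated by finitely
many sections. A general combination of them has the form $\mu^*h$ with
$h\in\cO(X)$. Put $H_X=\frac1l\operatorname{div}h$ and
$H=\mu^*H_X-cG-A\ge0$. By Bertini's theorem,
\[
\Xi=\Theta+\tfrac1mM_\sigma+H
\]
has snc support, coefficient $1$ along $E$, and all other coefficients less
than $1$. Neither $M_\sigma$ nor $H$ contains an exceptional divisor. By
\eqref{crepant},
\begin{equation}\label{Xi}
K_W+\Xi=\mu^*(K_X+B+H_X).
\end{equation}
In particular, every divisor over $X$ other than $E$ has positive log
discrepancy for $(X,B+H_X)$.

Let $F_j$ be the exceptional prime divisors other than $E$. Choose rational
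numbers $\eta_j>0$ such that, with
\[
P=-\tfrac12E+\sum_j\eta_jF_j,
\]
the divisor $\Lambda=\Xi+P$ has all coefficients in $[0,1)$. The pair
$(W,\Lambda)$ is klt, and $K_W+\Lambda$ is $\mu$-big because $\mu$ is
bimeromorphic. By (III), after shrinking $X$, it has a log canonical model
$\psi\colon V\to X$. The map $W\dashrightarrow V$ extracts no divisors. We
denote push-forwards to $V$ by a subscript.

By \eqref{Xi}, $P_V$ is $\Q$-Cartier and $\psi$-ample. It is exceptional,
so $P_V\le0$ by the negativity lemma. Hence all the $F_j$ are contracted.
On a common resolution, with maps $\alpha$ to $W$ and $\beta$ to $V$, the
defining inequality of a log canonical model gives
$\alpha^*P\ge\beta^*P_V$. Since $P$ is not effective, $P_V\ne0$. Thus $E$
is not contracted, $E_V$ is the only $\psi$-exceptional divisor, and $-E_V$
is $\psi$-ample.

\emph{Step 5: adjunction.}
By \eqref{Xi} and the sentence after it, $(V,E_V+B_V+H_V)$ is plt, where
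$B_V$ is the strict transform of $B$. By \eqref{crepant},
\[
K_V+E_V+B_V=\psi^*(K_X+B)+(1-d_1)E_V,\qquad 1-d_1>0.
\]
So $(V,E_V+B_V)$ is also plt, and $-(K_V+E_V+B_V)$ is $\psi$-ample. By
adjunction, $E_V$ is normal and carries an effective $\Q$-divisor $B'$ such
that $(E_V,B')$ is klt and $-(K_{E_V}+B')$ is ample over $\Gamma$.

A general fibre of $E_V\to\Gamma$ is birational to the corresponding fibre
of $E\to\Gamma$, so it is irreducible. With the restriction of $B'$ it is a
pair as in (IV), and it is therefore rationally connected. Hence so is the
corresponding fibre of $E\to\Gamma$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

\begin{lemma}\label{easy}
Let $\pi\colon Y\to X$ be a proper holomorphic map that is biholomorphic
over the complement of a closed analytic set $I$. Every holomorphic map $f$
from a Riemann surface $R$ to $X$ with $f(R)\not\subset I$ lifts to $Y$.
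\end{lemma}

\begin{proof}
The set $f^{-1}(I)$ is discrete. In $R\times_XY$, the closure of the part
over $R\setminus f^{-1}(I)$ is an irreducible curve. It maps properly and
bimeromorphically, hence isomorphically, onto the smooth curve $R$.
\end{proof}

\begin{lemma}\label{transfer}
Let $f\colon R\to X$ be a holomorphic map from an open Riemann surface to
an irreducible space. Let $h\colon W\to X$ be a holomorphic surjection from
a connected manifold, and $E\subset W$ an irreducible hypersurface. Suppose
there are an RC fibration $p\colon Z\to R$ and a holomorphic map
$g\colon Z\to E$, whose image has nonempty interior in $E$, such that
$h\circ g=f\circ p$. Then $f$ lifts to every resolution $\pi\colon Y\to X$.
\end{lemma}

\begin{proof}
Let $W'\subset W\times_XY$ be the graph of the meromorphic map
$\pi^{-1}\circ h$. The projection $W'\to W$ is proper, and is biholomorphic
outside an analytic set $I\subset W$ of codimension at least two. As
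$I\cap E$ is nowhere dense in $E$, the analytic set $g^{-1}(I)$ is not all
of $Z$. Choose a point $e\in Z\setminus g^{-1}(I)$ at which $p$ is a
submersion, and a local section through $e$. Theorem \ref{sections}, with
$K=\{p(e)\}$, gives a global section $s$ with $g(s(R))\not\subset I$. By
Lemma \ref{easy}, $g\circ s$ lifts to $W'$. Projecting to $Y$ gives a lift
of $h\circ g\circ s=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume that $f$ is nonconstant and that $\dim X\ge2$.

\emph{The klt case.}
The space $R\times X$ is of klt type at a point of the graph
$\Gamma\cong R$ of $f$. Proposition \ref{divisor} gives
$\mu\colon W\to R\times X$ and an RC fibration $E\to\Gamma$. Apply Lemma
\ref{transfer} with $h=\mathrm{pr}_X\circ\mu$, $Z=E$ and $g=\mathrm{id}$.

\emph{The threefold case.}
By the klt case we may assume that $f(R)\subset\Sing X$. Then $f(R)$ lies
in an irreducible curve $C\subset\Sing X$. Take a locally projective
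resolution $\mu\colon W\to X$ such that $\mu^{-1}(\Sing X)$ is an snc
divisor with smooth components. Let $E_1,\dots,E_k$ be the components that
map onto $C$.

Remove a closed discrete set from $C$ to get a Riemann surface $C^\circ$
with the following properties: the $E_i$ and their pairwise intersections
are submersive over $C^\circ$, and $\mu^{-1}(C^\circ)$ meets no triple
intersection and no other component of $\mu^{-1}(\Sing X)$. For
$x\in C^\circ$, the reduced fibre $F_x$ is a connected nodal curve with
smooth components. The dual graphs of these fibres form a locally constant
family over $C^\circ$.

Choose $x\in C^\circ$ at which $X$ has rational singularities. Then
$(R^1\mu_*\cO_W)_x=0$. Also $(R^2\mu_*\mathcal I_{F_x})_x=0$, because the
fibre has dimension one. Hence $H^1(F_x,\cO_{F_x})=0$, and $F_x$ is a tree
of smooth rational curves.

The centre of a finite tree is a vertex or an edge, and it is invariant
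under monodromy. The two ends of an edge lie in different $E_i$, so
monodromy cannot exchange them. Thus some vertex is fixed. Let $E$ be the
divisor $E_i$ that contains the corresponding curve. Since
$E\cap\mu^{-1}(C^\circ)$ is connected, monodromy is transitive on the
components of its fibre. So the induced map $E\to\widetilde C$ to the
normalization of $C$ has general fibre $\PP^1$.

Lift $f$ to $\widetilde C$. Let $Z$ be a resolution, by blow-ups, of the
unique component of $R\times_{\widetilde C}E$ that dominates $R$. Then
$Z\to R$ is an RC fibration. The image of $Z\to E$ has nonempty interior
because $f$ is nonconstant. Apply Lemma \ref{transfer} with $h=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\pi\colon Y\to X$ be a resolution. Constant discs lift to $Y$. A
nonconstant disc is not contained in a discrete set, so it lifts by Theorem
\ref{B}. Hence the continuous map
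$\pi_*\colon\Hol(\Delta,Y)\to\Hol(\Delta,X)$ is surjective, and it takes
dense sets to dense sets.

(1) Choose a countable set $S'\subset Y$ with $\pi(S')=S$. By
\cite[Proposition 2]{FW}, the discs whose image contains $S'$ are dense in
$\Hol(\Delta,Y)$. Apply $\pi_*$. Taking $S$ dense in $X$ gives (FW).

(2) By \cite[Theorem 1.5]{Ku}, some $G\in\Hol(\Delta,Y)$ has a dense orbit
$\{G\circ\tau^j\}$. Then $F=\pi\circ G$ has a dense orbit in
$\Hol(\Delta,X)$. So does each $F\circ\tau^j$, since composition with
$\tau$ is a homeomorphism. The maps with dense orbit are therefore dense.
They form a $G_\delta$ set because $\Hol(\Delta,X)$ is second countable.
\end{proof}

Theorem \ref{B} also has a consequence for the Kobayashi pseudodistance.

\begin{corollary}
If $X$ is a connected complex space with klt singularities and
$\pi\colon Y\to X$ is a resolution, then $d_Y(y,y')=d_X(\pi(y),\pi(y'))$
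for all $y,y'\in Y$.
\end{corollary}

\begin{proof}
Holomorphic maps do not increase the pseudodistance, which gives one
inequality. For the other, lift each disc of a chain joining $\pi(y)$ to
$\pi(y')$. The gaps in the lifted chain lie within fibres of $\pi$. These
fibres are rationally chain connected by Fujino \cite{F2}, so they have
$d_Y$-diameter zero.
\end{proof}

\section{Counterexamples: proof of Theorem \ref{C}}

For a divisorial valuation $v$ over affine space, let $A(v)>0$ be its log
discrepancy. The coordinate hyperplanes form a log canonical pair, so the
value of $v$ on the product of the coordinates is at most $A(v)$.

\subsection*{Part (1)}
The singular locus of the connected hypersurface $X_1$ is the union of the
$t$-axis and the $z$-axis. It has codimension two, so $X_1$ is normal.

The three generators of the ideal $\mathfrak b=(x^3,ty^3,t^2z^3)$ have
product $(txyz)^3$. Hence $v(\mathfrak b)\le A(v)$ for all $v$. By
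Bertini's theorem on a log resolution of $\mathfrak b$, a general linear
combination of the generators defines a log canonical pair. Rescaling
$x,y,z$ turns this pair into $(\C^4,X_1)$. By adjunction, $X_1$ is log
canonical.

Let $f(\zeta)$ be the point with $t=\zeta$ and $x=y=z=0$. If
$g\in\Hol(\Delta,X_1)$ is close to $f$, its $t$-component has a simple
zero. At this zero, those of the three terms $x^3$, $ty^3$, $t^2z^3$ that
do not vanish identically have orders that are distinct modulo $3$. Their
sum is zero, so all three vanish identically. Thus every disc close to $f$
lies in the $t$-axis.

\subsection*{Part (2)}
Lafon \cite{La} constructed an Enriques surface over $\C(t)$ with no point
over $\C((t))$. Let $p\colon Z\to\PP^1$ be a relative minimal model of it.
Thus $Z$ is a projective terminal threefold, $K_Z$ is $p$-nef, and the
generic fibre is Lafon's surface. The divisor $K_Z$ is $\Q$-linearly
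equivalent to a vertical divisor. Being $p$-nef, it is $\Q$-linearly
equivalent to a pull-back from $\PP^1$, by Zariski's lemma.

We have $p_*\cO_Z=\cO_{\PP^1}$, and we claim that $R^ip_*\cO_Z=0$ for
$i>0$. Since $Z$ has rational singularities, we may compute on a projective
resolution. There the higher direct images of the canonical sheaf are
torsion free by Koll\'ar \cite{K1}, hence locally free on $\PP^1$. By
relative duality the sheaves $R^ip_*\cO_Z$ are locally free as well. For
$i>0$ they vanish generically, because an Enriques surface has
$h^1(\cO)=h^2(\cO)=0$. This proves the claim.

Choose an ample line bundle $L$ on $Z$ with $R^ip_*L^m=0$ for all $i,m>0$.
Let $X_2\to\PP^1$ be the relative projective cone over $(Z,L)$; compare
\cite[\S3.1]{K3}. It is a normal projective fourfold. There is a birational
morphism
\[
\kappa\colon P=\PP_Z(\cO\oplus L)\to X_2
\]
that contracts the section $Z_0$ with normal bundle $L^{-1}$ onto the curve
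of vertices $V\cong\PP^1$, and is an isomorphism elsewhere. Near $V$, the
space $X_2$ is $\Spec_{\PP^1}\bigoplus_{m\ge0}p_*L^m$, and $P$ is the total
space of $L^{-1}$.

On this chart, $R^i\kappa_*\cO_P$ corresponds to
$\bigoplus_{m\ge0}R^ip_*L^m$, which is zero for $i>0$. Since $P$ has
rational singularities, so does $X_2$. On the total space of $L^{-1}$, the
divisor $K_P+Z_0$ is the pull-back of $K_Z$, so it is $\Q$-linearly trivial
locally over $\PP^1$. Hence $K_{X_2}$ is $\Q$-Cartier and
$\kappa^*K_{X_2}=K_P+Z_0$. The pair $(P,Z_0)$ is locally isomorphic to
$(Z\times\C,Z\times\{0\})$, so $X_2$ is log canonical.

Let $f\colon\Delta\to V$ be the inclusion of the disc $\{|t|<1\}$. If
$g\in\Hol(\Delta,X_2)$ is close to $f$, then $t\circ g$ has a simple zero.
After reparametrization near this zero, $g$ is a local section of
$X_2\to\PP^1$ at $t=0$. If $g(\Delta)\not\subset V$, composing with the
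morphism $X_2\setminus V\to Z$ gives a $\C((t))$-point of Lafon's surface,
which is impossible. Thus every disc close to $f$ lies in $V$.

\subsection*{Part (3)}
The product of the generators of $\mathfrak b=(z^2,ax^2,by^2)$ divides
$(abxyz)^2$, so $v(\mathfrak b)\le\frac23A(v)<A(v)$ for all $v$. The
argument of part (1) shows that $(\C^5,X_3)$ is plt. So $X_3$ is normal and
klt. Being Gorenstein, it is canonical.

We may assume that $0\in\Omega$. Let $f(\zeta)$ be the point with
$(a,b)=(\zeta_1,\zeta_2)$ and $x=y=z=0$. If $g\in\Hol(\Omega,X_3)$ is close
to $f$, its components $a$ and $b$ have a common zero at which they are
part of a coordinate system. Expand in these coordinates and take
lexicographically smallest monomials. For the nonzero terms among $z^2$,
$ax^2$, $by^2$, the exponents of $(a,b)$ are congruent modulo $2$ to
$(0,0)$, $(1,0)$, $(0,1)$ respectively. No cancellation is possible, so
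$g(\Omega)\subset\{x=y=z=0\}$. \qed

\section{Non-normal spaces: proof of Theorem \ref{D}}

If every disc in $X$ lifts to $X^\nu$, then (FW) for $X$ follows from
Theorem \ref{A} for $X^\nu$.

Conversely, assume (FW), and write a given disc $f$ as a limit of dense
discs $f_j$. By Lemma \ref{easy}, each $f_j$ has a lift $g_j$ to $X^\nu$.
Let $t\in\Delta$. Since $\nu$ is finite, $f(t)$ has neighbourhoods
$U'\Subset U$ such that $\nu^{-1}(U)$ embeds as an analytic subset of a
bounded open set in some $\C^l$. For large $j$, the maps $g_j$ send a fixed
neighbourhood of $t$ into the compact set $\nu^{-1}(\overline{U'})$. By
Montel's theorem and a diagonal argument, a subsequence of $(g_j)$
converges to a lift of $f$. This proves the first assertion.

Now let $X$ be a surface, and assume the condition on curves. Constant
discs lift, and so do discs not contained in $\Sing X$. Any other disc lies
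in an irreducible curve $C\subset\Sing X$. It lifts to $\widetilde C$, then
to the unramified cover $\widetilde C'$, and hence to $X^\nu$.

Conversely, suppose that every disc lifts. Let $C\subset\Sing X$ be an
irreducible curve, and let $u\colon\widehat C\to\widetilde C$ be the
universal covering, where $\widehat C$ is $\Delta$, $\C$ or $\PP^1$. Let
$C^*$ be the disjoint union of the normalizations of the irreducible curves
in $\nu^{-1}(C)$. It is finite over $\widetilde C$. By assumption, the
restriction of $u$ to any disc lifts to $C^*$.

It follows that $u$ itself lifts. This is clear if $\widehat C=\Delta$.
Otherwise, there are only finitely many germs of lifts at $0$, so one of
them extends to arbitrarily large discs, and hence to $\C$. If
$\widehat C=\PP^1$, it extends over $\infty$ because
$C^*\to\widetilde C$ is finite.

Thus $u=q\circ v$, where $v\colon\widehat C\to\widetilde C'$ maps to a
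component of $C^*$ and $q\colon\widetilde C'\to\widetilde C$ is the natural
map. The graph of $v$ is a connected component of
$\widehat C\times_{\widetilde C}\widetilde C'$, which is a covering space
of $\widetilde C'$. So $v$ is surjective. Since $u$ is a local
biholomorphism, $q$ is unramified. \qed

\end{document}
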